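\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sC}{\mathcal C}
\newcommand{\sB}{\mathcal B}
\newcommand{\sT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\fr}{fr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Galois covers with the most moduli]{Non-abelian Galois covers of algebraic varieties with the largest number of moduli}
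\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of moduli of Galois covers, with group $G$ and branch divisor of bounded degree, of a smooth projective variety of dimension $n\ge2$. Arbitrary singularities are allowed. Asymptotically, the ratio of this number to the dimension of the space of all divisors is $1$ if $G$ has non-trivial centre, and $2^{1-n}$ if $G$ is centreless with a conjugacy class of size two. For every other finite group it is at most $2^{-n}+3^{-n}$. A non-abelian simple group attains this value if and only if it is a quotient of the modular group, and all its nearly maximal families consist generically of pull-backs of three-point covers of the line. On projective space we find the exact maximum and the equations of the maximal families. In particular, for odd $m$, the simple dihedral covers form the largest family of $D_m$-covers ramified by reflections, and Zariski's hypersurfaces $a^2=b^3$ form the largest family of irreducible hypersurfaces with non-abelian fundamental group.
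\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Riemann's existence theorem tells us how many Galois covers a curve has. The branch points move freely, so covers with $d$ branch points depend on $d$ parameters, whatever the group is.

In higher dimension the corresponding problem goes back to Enriques and Zariski. For abelian groups, Pardini's building data \cite{Par} show that the branch divisor is again essentially arbitrary. For non-abelian groups the singularities of the branch divisor and their position become decisive, as Zariski \cite{Zar} discovered with the sextic $a^2=b^3$. Structure theorems are available for triple covers (Miranda \cite{Mir}) and for dihedral covers (Tokunaga \cite{Tok}, Catanese and Perroni \cite{CP}). Catanese and Perroni put forward the search for explicit equations of non-abelian covers as a fundamental problem. They single out the \emph{simple dihedral covers}
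\begin{equation}\label{simple}
uv=b,\qquad u^m+v^m=2a,
\end{equation}
whose group $D_m$ has order $2m$ and whose branch divisor is $a^2=b^m$.

In this paper we ask, for an arbitrary finite group, how many moduli its covers can have, and what the equations of the largest families are.

Let $Y$ be a smooth complex projective variety of dimension $n\ge2$, with a very ample divisor $L$. Put $\deg B=B\cdot L^{n-1}/L^n$. The divisors of degree at most $d$ depend on $N(d)+O(d^{n-1})$ parameters, where
$$N(d)=L^n d^n/n!\,.$$
Let $M_G(d)$ be the dimension of the locus of those which are branch divisors of connected normal $G$-covers of $Y$. Each divisor supports finitely many such covers, so $M_G(d)$ is their number of moduli. Set
$$\gamma(G)=\limsup_{d\to\infty}M_G(d)/N(d).$$
We prove in Theorem \ref{A} that, for every finite group $G\ne1$,
$$
\begin{array}{ll}
\gamma(G)=1 &\text{if $G$ has non-trivial centre,}\\[2pt]
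\gamma(G)=2^{1-n} &\text{if $G$ is centreless and has a class of size $2$,}\\[2pt]
\gamma(G)\le 2^{-n}+3^{-n} &\text{in all other cases.}
\end{array}
$$
In the last case equality holds when $G$ is \emph{$(2,3)$-generated}, that is, generated by an element of order $2$ and one of order $3$. This covers the symmetric and alternating groups of degree at least $9$ \cite{Mil}. It also covers all non-abelian simple groups except the Suzuki groups, $PSp_4(2^a)$, $PSp_4(3^a)$ and finitely many others \cite{LS,LM}. For all these groups, on every surface, the answer is the same number $13/36$.

The reason is a structure theorem (Theorem \ref{B}). Let $G$ be non-abelian simple. There is $\varepsilon>0$ such that, for large $d$, the general member of any family with at least $(2^{-n}+3^{-n}-\varepsilon)N(d)$ moduli is the pull-back of a $G$-cover $\Gamma\to\PP^1$ branched in three points, two of them with indices $2$ and $3$. There are finitely many such $\Gamma$. If $P(x,t)=0$ is an equation of $\Gamma$, the function field of the cover is given by
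$$P(x,\mu)=0,\qquad \mu\in\CC(Y).$$
Curves behave in the opposite way: if $G\not\subset PGL_2(\CC)$, no collection of covers of $\PP^1$ with boundedly many branch points yields all $G$-covers by pull-back \cite{DKLN}.

On $\PP^n$ the results are exact (Theorem \ref{C}). For a $(2,3)$-generated non-abelian simple group, and $d>12$ divisible by $6$,
$$M_G(d)=\binom{d/2+n}{n}+\binom{d/3+n}{n}-1,$$
and the maximum is attained only for $\mu=a^2/b^3$. The same number bounds the dimension of every family of irreducible hypersurfaces of degree $d$ whose complements have non-abelian fundamental group. We also characterize the covers \eqref{simple}, for odd $m$, by their number of moduli.

The difficulty is that equisingular families can have larger dimension than expected, and the extremal ones do. The known dimension theorems, such as those of Greuel, Lossen and Shustin \cite{GLS1}, give conditions under which the dimension is the expected one. Nori's theorem \cite{Nori} forces a branch curve to have many singular points, but it does not say how many independent conditions they impose.

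In Sections 2 and 3 we show that the equisingularity scheme of a branch curve stays long after removing its part on any curve of small degree. Here we use a weighted form of Nori's inequality. In Section 4 this gives a sharp bound for the Hilbert function, by an argument in the tradition of Castelnuovo and Gruson--Peskine \cite{GP}. Section 5 contains the count of moduli. In Section 6 we recover the function $\mu$ from two curves through the cusps, in the spirit of B.~Segre \cite{Seg}. We then compare two covers by applying the index theorem on their fibre product, an idea of Kulikov \cite{Kul}. Section 7 treats projective spaces and fundamental groups.

\section{The equisingularity ideal and its residual ideals}

In this section $B=\{f=0\}$ is a reduced singular curve germ at a point $p$ of a smooth surface. We write $\col$ for the colength of an ideal, and often denote a curve and its equation by the same letter.

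Consider the minimal sequence of blow-ups after which the strict transform of $B$ is smooth and the total transform has normal crossings. Thus a node is blown up once. Let $K$ be the set of centres. A point of $K$ is a \emph{satellite} if it lies on two exceptional curves, and is \emph{free} otherwise; in particular $p$ is free. Let $\fr$ count the free points of a subset of $K$. For a subcurve $C\subset B$, whose strict transforms have multiplicities $m_q(C)$, put
$$\nu_p(C)=\sum_{q\in K}m_q(C)^2,\qquad \nu_p=\nu_p(B).$$
We have $\nu_p=2s+2$ for a double point $\mathsf A_s$, and $\nu_p\ge9$ for all other singularities. By Noether's formula, $(C\cdot C')_p=\sum_K m_q(C)m_q(C')$ for subcurves without common branch.

A family of germs is equisingular if it has a simultaneous embedded resolution by blowing up sections. We use the following results of Wahl \cite{Wahl}; see \cite[\S II.2, in particular Corollary 2.71]{GLS2}. The derivatives at $t=0$ of the equisingular families $f_t$ with $f_0=f$ form an ideal $I_p=I_p(B)$, which contains $(f,f_x,f_y)$. Its colength is
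\begin{equation}\label{tau}
\tau_p=\sum_{q\in K}\frac{m_q(m_q+1)}2-\fr(K)-1,\qquad m_q=m_q(B).
\end{equation}
For $f=y^2-x^{s+1}$ one has $I_p=(y,x^s)$. For a smooth germ we set $I_p=\Oh_p$.

\begin{lemma}\label{loc1}
{\rm(i)} $2\tau_p\ge\nu_p-2$, with equality exactly for double points. If $p$ is not of type $\mathsf A_s$ or $\mathsf D_s$, then $2\tau_p\ge\nu_p$.

{\rm(ii)} If a curve $F$ passes through $p$ and has no branch in common with $B$, then $\col(I_p+(F))\le(F\cdot B)_p-1$.
\end{lemma}

\begin{proof}
(i) By \eqref{tau}, $2\tau_p-\nu_p+2=\sum m_q-2\fr(K)$. At a free point $q\in K$ with $m_q=1$, the strict transform is tangent to the exceptional curve, since otherwise $q$ would not be blown up. So the next point on it is a satellite in $K$, which we pair with $q$. Every pair contributes $0$ to $\sum m_q-2\fr(K)$. Any other free point contributes $m_q-2\ge0$, and an unpaired satellite contributes at least $1$.

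This settles everything except the triple points not of type $\mathsf D_s$, that is, those with a single tangent. For these, either the next point has multiplicity $3$, or the last point of $K$ on the strict transform of the first exceptional curve is an unpaired satellite. In both cases the total is at least $2$.

(ii) Otherwise $I_p+(F)=(f,F)$, so $f_x,f_y\in(f,F)$. On a parametrized branch of $F$, the derivative of $f$ would then vanish to at least the same order as $f$, which is impossible.
\end{proof}

\begin{lemma}\label{loc2}
Let $B=B'+C$ and $f=f'f''$, where both germs pass through $p$, and suppose that $p$ is not a node of $B$. Then $\col(I_p:f')\ge\nu_p(C)/2$.
\end{lemma}

\begin{proof}
We first show that an equisingular family $f'_t$ extends to an equisingular family $f'_tf''_t$. Resolve $B'_t$ simultaneously. Then blow up successively a section through each remaining point of $K$, chosen in the same stratum of the total transform of $B'_t$. The strict transform of $C$ now consists of disjoint smooth germs, transversal to the exceptional divisor and disjoint from the strict transform of $B'$. Extend them as products in local coordinates, and let $f''_t$ define their image.

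Differentiating, we get $f''I_p(B')\subset I_p+(f')$. Hence $\col(I_p+(f'))\le(B'\cdot C)_p+\tau_p(B')$, and
$$\col(I_p:f')=\tau_p-\col(I_p+(f'))\ge\tau_p-\tau_p(B')-(B'\cdot C)_p .$$
Write $m'_q,m''_q$ for the multiplicities of $B'$ and $C$. Split $K=K'\sqcup K''$ according as $m'_q>0$ or $m'_q=0$. The points of $K'$ which are not needed to resolve $B'$ are free and have $m'_q=1$. So \eqref{tau} and Noether's formula turn the right hand side into
$$\frac{\nu_p(C)}2+\Big(\frac12\sum_{K''}m''_q-\fr(K'')\Big)+\Big(\frac12\sum_{K'}m''_q-\epsilon\Big),$$
where $\epsilon=1$ if $B'$ is smooth and $\epsilon=0$ otherwise. The first bracket is non-negative by the pairing in the previous proof. So is the second: if $B'$ is smooth, then $\sum_{K'}m''_q=(B'\cdot C)_p\ge2$.
\end{proof}

\begin{cor}\label{loc3}
Let $B=B'+C$, where either summand may be empty. Let $F=B'+F_0$ pass through $p$, with $F_0$ having no branch in common with $C$. Unless $p$ is a node with exactly one branch in $C$,
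$$\col(I_p:F)\ge\nu_p(C)/2-(F_0\cdot C)_p .$$
\end{cor}

\begin{proof}
We may assume $C\neq\emptyset$. For $J=(I_p:f')$ we have $\col(J:F_0)=\col J-\col(J+(F_0))$. If $B'$ is empty, apply Lemma \ref{loc1}. Otherwise apply Lemma \ref{loc2}, and note that $f''\in J$.
\end{proof}

\section{Branch curves of Galois covers of surfaces}

\begin{defin}
A \textbf{$G$-cover} of a smooth variety $Y$ is a finite morphism $\pi\colon X\to Y=X/G$, where $X$ is normal and irreducible and $G$ acts faithfully. Its \textbf{branch divisor} is taken reduced. The \textbf{inertia class} of a component is the conjugacy class in $G$ of the monodromy of a meridian.
\end{defin}

Let $S$ be a smooth projective surface, and let $\pi\colon X\to S$ be a $G$-cover unramified outside a reduced curve $B$. Let $C\subset B$ be a subcurve whose components all have the same inertia class $\sC$, and put $k=|\sC|$. Sorting the components of $\pi^*C$ by their distinguished inertia generator, we write $\pi^*C=\sum_{g\in\sC}R_g$. For $p\in C$, let $r_p\le k$ be the number of the $R_g$ passing through a given point of $\pi^{-1}(p)$. At a node of $B$ the local fundamental group is abelian, so there $r_p$ is at most the number of branches of $C$.

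\begin{prop}\label{nori}
$\displaystyle\Big(1-\frac1k\Big)C^2\le\sum_{p\in C\cap\Sing B}\Big(1-\frac1{r_p}\Big)\nu_p(C)$.
\end{prop}

\begin{proof}
Let $\tilde S\to S$ resolve $B$ as in Section 2, and let $\tilde X$ be the normalization of $\tilde S$ in $\CC(X)$. It has quotient singularities, hence a rational intersection form. The pull-back of the strict transform of $C$ is $\sum\tilde R_g$. The $\tilde R_g$ are pairwise disjoint, because the strict transform is smooth and the local groups are abelian.

Let $E_{g,p}$ be the $\QQ$-divisor supported over $p$ such that $\tilde R_g+E_{g,p}$ is orthogonal to all curves over $p$. Put $W_g=\tilde R_g+\sum_pE_{g,p}$ and $E_p=\sum_gE_{g,p}$. Then $\sum W_g$ is the pull-back of $C$, and
$$-E_p^2=|G|\,\nu_p(C),\qquad W_g\cdot W_h=-\sum_pE_{g,p}\cdot E_{h,p}\quad(g\ne h).$$
The group permutes the $W_g$ transitively, so $(W_g-W_h)^2\le0$ by the Hodge index theorem. Summing over ordered pairs, and using $(\sum W_g)^2=|G|C^2$, we obtain
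$$\Big(1-\frac1k\Big)|G|\,C^2\le\sum_{g\ne h}W_g\cdot W_h=\sum_p\Big(-E_p^2+\sum_gE_{g,p}^2\Big).$$
Over each point of $\pi^{-1}(p)$ at most $r_p$ of the $E_{g,p}$ are non-zero, and the intersection form there is negative definite. The Cauchy--Schwarz inequality gives $-E_p^2\le-r_p\sum_gE_{g,p}^2$, and the claim follows.
\end{proof}

\begin{defin}\label{adm}
Let $\frac12\le\theta<1$. A reduced curve $B\subset S$ is \textbf{$\theta$-admissible} if, for every subcurve $C\subset B$, there are weights $\omega_p$, $p\in\Sing B$, such that:
\begin{enumerate}
\item $C^2\le\sum\omega_p$;
\item $\omega_p\le\nu_p(C)$, and $\omega_p=0$ at a node with exactly one branch in $C$;
\item $\theta\omega_p\le2\tau_p$ whenever $C=B$ near $p$.
\end{enumerate}
\end{defin}

\begin{prop}\label{list}
A curve $B$ is $\theta$-admissible in each of the following cases.
\begin{itemize}
\item[(i)] $B$ is the branch curve of a cover whose inertia classes all have at least two elements, and $\theta=1/2$.
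\item[(ii)] The same, with at least three elements, and $\theta=2/3$.
\item[(iii)] $B$ is the branch curve of a $D_m$-cover, $m\ge3$ odd, whose inertia classes consist of reflections, and $\theta=1-1/m$.
\item[(iv)] $B\subset\PP^2$ is irreducible, $\pi_1(\PP^2\setminus B)$ is non-abelian, and $\theta=2/3$.
\end{itemize}
\end{prop}

\begin{proof}
In cases (i)--(iii), write $C=\sum C_i$ by grouping the components according to their inertia classes, of sizes $k_i$. Put
\begin{equation}\label{weights}
\omega_p=\sum_{i:\,p\in C_i}\frac{1-1/r_{i,p}}{1-1/k_i}\,\nu_p(C_i)+2\sum_{i<j}(C_i\cdot C_j)_p .
\end{equation}
Conditions (1) and (2) follow from Proposition \ref{nori} and Noether's formula. We check (3). If $p$ is not a node, then $\nu_p\ge6$, so $2\tau_p\ge\nu_p-2\ge\frac23\omega_p$. At a node $\tau_p=1$, and either $\omega_p=2$ or $\omega_p\le2k_i/(k_i-1)$. This proves (i) and (ii).

In (iii) there is one class, of size $m$. Let the local monodromy group at $p$ have order $2r$. It contains $r$ reflections, so $\theta\omega_p\le(1-1/r)\nu_p$. By Lemma \ref{loc1} we need only consider the types $\mathsf A_s$ and $\mathsf D_s$. The rotations give a cyclic unramified cover of degree $r$ of the link of $z^2=f$. The first homology of this link has order $s+1$ for $\mathsf A_s$ and $4$ for $\mathsf D_s$. In the first case $(1-1/r)(2s+2)\le2s=2\tau_p$. In the second $r=1$, because $r$ is odd.

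In (iv) take $\omega_p=2$ at the nodes and $\omega_p=\nu_p$ elsewhere. Only (1) needs proof. By \cite[Proposition 3.27]{Nori}, if an irreducible nodal curve $D$ on a smooth projective surface $\tilde S$ meets a curve $E$ transversally, and $D^2$ exceeds twice the number of its nodes, then the kernel of $\pi_1(\tilde S\setminus(D\cup E))\to\pi_1(\tilde S\setminus E)$ is abelian. Resolve the singularities of $B$ other than nodes, and let $E$ be the exceptional divisor. Then $\tilde S\setminus E$ is simply connected, so the failure of (1) would make $\pi_1(\PP^2\setminus B)$ abelian.
\end{proof}

Let $Z\subset S$ be the finite scheme whose ideal sheaf $\sI$ has stalks $I_p$. For an effective divisor $F$, let $Z:F$ be the residual scheme, defined by $(\sI:F)$. The next inequality is the main consequence of admissibility.

\begin{prop}\label{residual}
Let $B$ be $\theta$-admissible and let $F$ be an effective divisor. Write $F=B'+F_0$, where $B'$ is the reduced union of the common components of $B$ and $F$. Then
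$$\len(Z:F)\ge\frac\theta2\big((B-F)^2-F_0^2\big).$$
\end{prop}

\begin{proof}
Take the weights of $C=B-B'$. At every $p\in\Sing B$ we have
$$\col(I_p:F)\ge\theta\big(\omega_p/2-(F_0\cdot C)_p\big).$$
For $p\notin F$ this is condition (3). For $p\in F$ it follows from (2) and Corollary \ref{loc3}, since colengths are non-negative and $\theta<1$. Sum over $p$, and use (1) together with $C^2-2F_0\cdot C=(B-F)^2-F_0^2$.
\end{proof}

\section{Hilbert functions of equisingularity schemes}

Fix a smooth projective surface $S$ and a very ample divisor $L$. Put $\la=L^2$ and $\deg D=D\cdot L/\la$. All constants implied by $O(\cdot)$ in this section depend only on $(S,L)$. Recall that the numerical class of an effective divisor $D$ has norm $O(\deg D)$.

Let $B$ be a $\theta$-admissible curve of degree $d$. For $t\le d$ with $d-t\in\ZZ$, put
$$B_t=B-(d-t)L,\qquad \varphi(t)=h^0(\sI(B_t)),\qquad v(t)=\varphi(t)-\varphi(t-1).$$
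We have
\begin{equation}\label{zero}
\varphi(t)=0\quad\text{for } t<d/2 .
\end{equation}
Indeed, for $F\in|\sI(B_t)|$ the scheme $Z:F$ is empty, while $(B-F)^2=\la(d-t)^2$ and $F_0^2\le\la t^2$.

When $\varphi(t)>0$, we let $F$ be the fixed divisor of $|\sI(B_t)|$, and put
$$e=\deg F,\qquad M=B_t-F,\qquad w=\la(t-e)+1-v(t).$$

\begin{lemma}\label{basic}
If $\varphi(t)>0$, then $w\ge0$ and
$$\varphi(t)\le\frac{M^2}2-\len(Z:F)+\frac{w^2}{2\la}+O(d).$$
If $S=\PP^2$ and $L$ is a line, then
$\varphi(t)\le\binom{t-e+2}2-\len(Z:F)+\binom w2$.
\end{lemma}

\begin{proof}
Let $\sJ=(\sI:F)$. Then $\varphi(t)=h^0(\sJ(M))$ and $\varphi(t-1)=h^0(\sJ(M-L))$. Take a smooth curve $H\in|L|$ missing $Z$ and the finitely many base points of $|\sJ(M)|$. The image $V$ of $H^0(\sJ(M))$ in $H^0(H,M)$ is base point free, of dimension $v(t)\le M\cdot L+1$. Hence $w\ge0$.

Let $c_j$ be the codimension of the image of $H^0(\sJ(M+jL))$ in $H^0(H,M+jL)$. The restriction sequences and Serre vanishing give $h^1(\sJ(M))\le\sum_{j\ge1}c_j$.

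Choose $j_0\ge0$ such that $H^1(S,(j-1)L)=H^1(H,jL)=0$ for $j\ge j_0$. Let $\sK$ be the kernel of $V\otimes\Oh_H\to\Oh_H(M)$. For $j\ge j_0$, the number $u_j=h^1(\sK(jL))$ is the codimension of $V\cdot H^0(H,jL)$ in $H^0(H,M+jL)$. Thus $c_j\le u_j$ and $u_{j_0}\le w+\la j_0$. By Serre duality $u_j=h^0(\sK^\vee(K_H-jL))$. In the multiplication
$$H^0(\sK^\vee(K_H-jL))\otimes H^0(H,(j-j_0)L)\to H^0(\sK^\vee(K_H-j_0L))$$
a product of non-zero elements is non-zero. So, whenever $u_j>0$, Hopf's lemma gives
$$u_j\le u_{j_0}-h^0(H,(j-j_0)L)+1\le w-\la j+O(1).$$
For $j<j_0$ we have $c_j=O(d)$. Therefore $h^1(\sJ(M))\le w^2/(2\la)+O(d)$. On $\PP^2$ we can take $j_0=0$, so that $c_j\le\max(w-j,0)$ and $h^1(\sJ(M))\le\binom w2$. We conclude by Riemann--Roch.
\end{proof}

\subsection{Arbitrary surfaces}
Put $\alpha=d/2$, $\beta=\theta d$, $x_+=\max(x,0)$, and
$$\psi(t)=\tfrac12(t-\alpha)_+^2+\tfrac12(t-\beta)_+^2,\qquad\delta(t)=\psi(t)-\varphi(t)/\la .$$
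For a sequence of divisors depending on $d\to\infty$, we write $D\approx cL$ if the numerical class of $D-cL$ has norm $o(d)$.

\begin{prop}\label{hilb}
{\rm(i)} $\delta(t)\ge-O(d)$ for all $t\le d$.

{\rm(ii)} Let $\theta=2/3$, and consider a sequence of curves $B$ with $d\to\infty$ and $\delta(d)=o(d^2)$. Then $B\approx dL$, and there are effective divisors
$$A\approx\tfrac12dL,\qquad Q\approx\tfrac23dL,\qquad F\approx0$$
such that $Z\subset A$, $Z:F\subset Q$, the curves $A$ and $Q$ have no common component, and $\len(Z:F)=\la d^2/3+o(d^2)$.
\end{prop}

\begin{proof}
By \eqref{zero}, $\delta(t)=0$ for $t<\alpha$. For $\alpha\le t\le d$ put $\zeta=v(t)/\la-\psi'(t)$. Then $\zeta=O(d)$ and
\begin{equation}\label{step}
\delta(t-1)-\delta(t)=\zeta+O(1).
\end{equation}
Suppose that $\varphi(t)>0$, as is the case when $\zeta>0$. By the index theorem, $F_0^2\le\la e^2$ and $\Delta:=\la(d-e)^2-(B-F)^2\ge0$. Hence Proposition \ref{residual} gives
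$$\Xi:=\len(Z:F)-\la\beta(\alpha-e)+\theta\Delta/2\ge0 .$$
Moreover $M^2=\la(t-e)^2-\Delta$. Put
$$\kappa=t-e-\psi'(t)=\alpha-e-(t-\beta)_+ .$$
Then $w=\la(\kappa-\zeta)+1$, so that $\zeta-1\le\kappa\le\alpha-e$. Expanding separately for $t\le\beta$ and for $t\ge\beta$, one finds
$$\tfrac12(t-e)^2-\beta(\alpha-e)+\tfrac12\kappa^2=\psi(t)-(\alpha-e)\big(e+(\beta-t)_+\big).$$
So Lemma \ref{basic} implies
\begin{equation}\label{key}
\delta(t)\ge(\alpha-e)e+\tfrac12\zeta(2\kappa-\zeta)+\frac{(1-\theta)\Delta}{2\la}+\frac\Xi\la-O(d),
\end{equation}
provided that $\zeta\ge0$ or $t\ge\beta$. (If $\zeta\ge0$ then $\alpha-e\ge-1$, so the omitted term $(\alpha-e)(\beta-t)_+$ is at least $-d$.) For $\zeta\ge0$ we also have $\zeta(2\kappa-\zeta)\ge\zeta\kappa-O(d)$, and every term on the right of \eqref{key} is at least $-O(d)$.

(i) If $\zeta>0$, we use \eqref{key}. If $\zeta\le0$, then $\delta(t)\ge\delta(t-1)-O(1)$ by \eqref{step}. There are $O(d)$ steps, so the claim follows.

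(ii) We claim that $\zeta\le24\,\delta(t)/d+O(1)$. By (i) we may assume $\zeta>0$. If $e\ge d/12$, use $\zeta\le\alpha-e+1$ and the first term of \eqref{key}. If $e<d/12$, then $\kappa\ge\alpha+\beta-d-e\ge d/12$, and we use the second term. This proves the claim. Thus
$$\delta(t-1)\le(1+24/d)\,\delta(t)+O(1),$$
and by descending induction $\delta(t)=o(d^2)$ uniformly in $t$.

Choose $\eta\to0$ so slowly that $d+\max|\delta|=o(\eta^2d^2)$. Then $\varphi(t)>0$ for $t\ge\alpha+\eta d$. Let $A$ be a member of $|\sI(B_t)|$ for the least such $t$.

Summing \eqref{step} over $[\beta+\eta d,\beta+2\eta d]$, we find a value $t$ in this interval with $\zeta\ge-o(\eta d)$. For this $t$ we have
$$\alpha-e=\kappa+t-\beta\ge(1-o(1))\eta d,\qquad\zeta(2\kappa-\zeta)\ge-o(\eta d^2).$$
Now \eqref{key} gives $e=o(d)$, $\Delta=o(d^2)$ and $\Xi=o(d^2)$. So the fixed divisor $F$ at $t$ has the required properties. Since the intersection form is negative definite on $L^\perp$, we also get $B\approx dL$. Take for $Q$ a general member of the moving part of $|\sI(B_t)|$.
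\end{proof}

\subsection{The projective plane}
Here $S=\PP^2$, $L$ is a line, and $\theta=1-1/m$ with $m\ge3$ odd. We now put $\alpha=\lfloor d/2\rfloor$, $\beta=\lfloor\theta d\rfloor$, and
$$\Psi(t)=h^0(\Oh(t-\alpha))+h^0(\Oh(t-\beta)).$$

\begin{prop}\label{plane}
We have $\varphi(t)\le\Psi(t)$ for all $t\le d$. Suppose that $\varphi(d)=\Psi(d)$, and that $m\ge5$ or $d>12$. Then $2m$ divides $d$ and $B=\{a^2=b^m\}$, where the curves $a$ and $b$ meet transversally and their intersection is $\Sing B$.
\end{prop}

\begin{proof}
We argue by induction on $t$, starting from \eqref{zero}. Let $t\ge\alpha$. If $v(t)<\Psi(t)-\Psi(t-1)$, then $\varphi(t)<\Psi(t)$. Otherwise $\varphi(t)>0$ and
$$0\le w\le\kappa:=\alpha-e-(t-\beta+1)_+ .$$
By Proposition \ref{residual}, $\len(Z:F)\ge\theta d(d/2-e)$, so $\Xi:=\len(Z:F)-\beta(\alpha-e)\ge0$. The identity
$$\binom{t-e+2}2-\beta(\alpha-e)+\binom\kappa2=\Psi(t)-(\alpha-e)\big(e+(\beta-t-1)_+\big)$$
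and Lemma \ref{basic} give
\begin{equation}\label{exact}
\Psi(t)-\varphi(t)\ge(\alpha-e)\big(e+(\beta-t-1)_+\big)+\Big[\binom\kappa2-\binom w2\Big]+\Xi\ge0 .
\end{equation}
This proves the inequality. It also shows that, if $\varphi(t)=\Psi(t)$, then the three terms in \eqref{exact} vanish. If in addition $\kappa\ge2$, then $w=\kappa$, and so $\varphi(t-1)=\Psi(t-1)$.

Assume $\varphi(d)=\Psi(d)$. Equality at any $t\ge\beta$ forces $e=0$, since there $\alpha-e>\kappa\ge0$. Hence $\len Z=\alpha\beta$. As $\len Z\ge\theta d^2/2$, we get $\alpha=d/2$ and $\beta=\theta d$, so $2m\mid d$. Our assumption now gives $\kappa\ge d/2-d/m-1\ge2$ for $t\ge\beta$. Thus equality propagates down to $t=\beta-1$. There either $e=\alpha$, or $e=0$ and equality also holds at $t=\beta-2\ge\alpha$, where it forces $e=\alpha$. In both cases, since $\Xi=0$, we find a curve $a$ of degree $\alpha$ containing $Z$. The system $|\sI(\beta)|$ has no fixed component, so $Z$ is the complete intersection of $a$ with a curve $Q$ of degree $\beta$.

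Proposition \ref{residual} with $F=a$ shows that $a$ and $B$ have no common component. Using the weights of $C=B$ and Lemma \ref{loc1}, we get
$$d^2\le\sum\omega_p\le\sum\nu_p\le\sum(2\tau_p+2)\le2\sum(a\cdot B)_p\le d^2 .$$
So equality holds term by term. Moreover $\theta\omega_p=2\tau_p$, because $2\sum\tau_p=\theta d^2$. Therefore $\theta\nu_p=2\tau_p=\nu_p-2$. This means that every singular point is of type $\mathsf A_{m-1}$, with $(a\cdot B)_p=m$, and that there are $d^2/(2m)$ of them.

A singular member of $I_p=(y,x^{m-1})$ meets $y^2=x^m$ with multiplicity greater than $m$. So $a$ is smooth at each $p$. On $a$, the equation $f$ of $B$ has order $m$ at $p$, and $Q$ has order $m-1$. By Noether's theorem $f=aa_1+Qb$ with $\deg b=d/m$, and $b$ has order one on $a$ at each $p$. The forms $a,b$ are coprime, as $a,f$ are. By B\'ezout they meet transversally, exactly in $\Sing B$.

It follows that $f\in(a,b^m)$ locally everywhere, so $f=aa_2+cb^m$ with $c\in\CC$. In the local coordinates $(a,b)$ we have $a_2\equiv\partial f/\partial a$ modulo $a$, hence $a_2\in I_p$. Since $\varphi(\alpha)\le1$, the form $a_2$ is a multiple of $a$. After rescaling, $f=a^2-b^m$.
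\end{proof}

\section{The number of moduli of Galois covers}

We return to a polarized variety $(Y,L)$ of dimension $n\ge2$, and put $\la=L^n$. Let $\sB_G(d)$ be the set of branch divisors of degree at most $d$ of $G$-covers of $Y$. Divisors of bounded degree form a bounded family, and a family of pairs $(Y,B)$ is topologically locally trivial over the strata of a finite stratification. So $\sB_G(d)$ is a constructible subset of the Hilbert scheme. We put $M_G(d)=\dim\sB_G(d)$.

By a surface section we mean an intersection $S$ of $n-2$ members of $|L|$. For a reduced divisor $B$ and general $S$, the pair $(Y\setminus B,S\setminus B)$ is $2$-connected \cite[Part II, \S1.2]{GM}. In particular, a $G$-cover branched along $B$ restricts to a $G$-cover $X_S\to S$, branched along $B\cap S$, with the same inertia classes.

\begin{lemma}\label{cut}
Let $\sB$ be an irreducible constructible family of reduced divisors of degree $d$ on $Y$. Let $B\in\sB$ be general, let $S$ be a general surface section, and let $\varphi$ be the function attached to $B\cap S$ in Section 4. Then
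$$\dim\sB\le h^1(\Oh_Y)-1+\sum_{j\ge0}\binom{j+n-3}{j}\varphi(d-j).$$
For $n=2$ the sum is just $\varphi(d)$.
\end{lemma}

\begin{proof}
Let $V\subset H^0(\Oh_Y(B))$ be the inverse image of the tangent space $T_B\sB\subset H^0(\Oh_B(B))$. Then $\dim V\ge\dim\sB+1-h^1(\Oh_Y)$. Let $\sI_Y$ be the ideal sheaf generated by $V$. The family of curves $B\cap S$ is equisingular over a dense open set of pairs $(B,S)$. Hence $\sI_Y\Oh_S\subset\sI$. For general $H\in|L|$ the sequence
$$0\to\sI_Y(-L)\to\sI_Y\to\sI_Y\Oh_H\to0$$
is exact, so $h^0(\sI_Y(D))\le\sum_{j\ge0}h^0(\sI_Y\Oh_H(D-jL))$ for every $D$. Apply this $n-2$ times.
\end{proof}

A $G$-cover $X\to Y$ is the \emph{pull-back} of a $G$-cover $\Gamma\to\PP^1$ by $\mu\in\CC(Y)$ if $\CC(X)=\CC(Y)\otimes_{\CC(\mu)}\CC(\Gamma)$, compatibly with the actions. Such a $\mu$ exists exactly when there is an equivariant dominant rational map $X\dashrightarrow\Gamma$. We say that $\Gamma$ is \emph{of type $(2,m)$} if it is branched over $0,\infty,1$, with indices $2$ and $m$ over $0$ and $\infty$.

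\begin{lemma}\label{lower}
Let $m\ge3$ be odd, and let $\Gamma$ be a $G$-cover of type $(2,m)$. For general $a\in H^0(mlL)$ and $b\in H^0(2lL)$, the pull-back of $\Gamma$ by $a^2/b^m$ is a $G$-cover with branch divisor $a^2=b^m$. These divisors form a family of dimension $h^0(mlL)+h^0(2lL)-1$.
\end{lemma}

\begin{proof}
By Abhyankar's lemma the pull-back is unramified along $a=0$ and $b=0$. At a point where $a=b=0$, the local fundamental group of the complement of $a^2=b^m$ is $\langle x,y\mid x^2=y^m\rangle$. The function $a^2/b^m$ induces its quotient by the centre, onto the orbifold group $\ZZ/2*\ZZ/m$ of $\PP^1\setminus\{1\}$. So the monodromy is surjective.

The differential of $(a,b)\mapsto a^2-b^m$ is injective. Indeed, $2a\dot a=mb^{m-1}\dot b$ implies that $b^{m-1}$ divides $\dot a$, which has smaller degree.
\end{proof}

\begin{theo}[Number of moduli]\label{A}
Let $G\ne1$ be a finite group.
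\begin{itemize}
\item[(i)] If $G$ has non-trivial centre, then $M_G(d)=N(d)+O(d^{n-1})$.
\item[(ii)] If $G$ has trivial centre and a conjugacy class with two elements, then $M_G(d)=2^{1-n}N(d)+O(d^{n-1})$.
\item[(iii)] In all other cases
$$M_G(d)\le(2^{-n}+3^{-n})N(d)+O(d^{n-1}),$$
and equality holds if $G$ is $(2,3)$-generated.
\end{itemize}
\end{theo}

\begin{proof}
\emph{Upper bounds.} Cutting down to a curve, as in Lemma \ref{cut}, gives $h^0(B)\le N(d)+O(d^{n-1})$ whenever $\deg B\le d$. This is the bound in (i).

The sets $\sB_G(d)$ have countably many components altogether. So one very general $S$ serves in Lemma \ref{cut} for a general member of each of them. Proposition \ref{hilb}(i) then gives
$$M_G(d)\le\big(2^{-n}+(1-\theta)^n\big)N(d)+O(d^{n-1}).$$
By Proposition \ref{list} we may take $\theta=1/2$ in (ii) and $\theta=2/3$ in (iii).

\emph{Lower bounds.} For (iii) use Lemma \ref{lower}. For (i) and (ii), fix one $G$-cover $X_0\to Y$, for instance the pull-back of a $G$-cover of $\PP^1$ by a general pencil. Let $B_0$ be its branch divisor, and $\rho_0$ the corresponding homomorphism from the absolute Galois group of $\CC(Y)$ to $G$.

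In (i), let $g$ be central of order $r>1$. A general member $D$ of $|rlL|$ defines a cyclic cover, hence a character $\chi$ with values in $\langle g\rangle$. The image of $\chi\rho_0$ contains the inertia group $\langle g\rangle$ of $D$ and maps onto $G/\langle g\rangle$. So $\chi\rho_0$ defines a $G$-cover, with branch divisor $B_0+D$.

In (ii), let $\{g,g'\}$ be the class. The centralizer $G_0$ of $g$ has index two, so it is normal and also centralizes $g'$. Thus $gg'=g'g$ is central, and $g'=g^{-1}$. Let $r$ be the order of $g$. Consider the double cover $q\colon X_0/G_0\to Y$, with involution $\iota$, and a general section $s$ of $q^*(lL)$ with $l\gg0$. Adjoining $(s/\iota^*s)^{1/r}$ gives a dihedral extension of $\CC(Y)$. This defines a cocycle $\chi$ with values in $\langle g\rangle$, for the action through $\rho_0$. As before, $\chi\rho_0$ is a homomorphism onto $G$. Its branch divisor consists of $q(\{s=0\})$, of degree $2l$, and a part of $B_0$. It determines $\{s=0\}$ up to $\iota$. So we obtain $2N(l)+O(l^{n-1})$ moduli in degree $2l+O(1)$.
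\end{proof}

\begin{rem}
Every non-abelian simple group is generated by an involution and an element of odd prime order \cite{King}. So all these groups satisfy $2^{-n}<\gamma(G)\le2^{-n}+3^{-n}$. We do not determine the exact value for those which are not $(2,3)$-generated.
\end{rem}

\section{Structure of large families with simple Galois group}

In this section $G$ is a non-abelian simple group. Its non-trivial conjugacy classes have at least five elements, and each of them generates $G$. We begin with surfaces.

\begin{prop}\label{surf}
Consider a sequence of $G$-covers $X\to S$ of a fixed surface, whose branch curves $B$ satisfy $d\to\infty$ and $\delta(d)=o(d^2)$, with $\theta=2/3$. Then all but finitely many of them are pull-backs of covers of type $(2,3)$.
\end{prop}

\begin{proof}
Let $A,Q,F$ be as in Proposition \ref{hilb}(ii).

\smallskip\noindent\textbf{1.} \emph{Almost all singularities are cusps with full monodromy.}
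Let $C\approx dL$ be the union of the components of $B$ not contained in $F$. Take the weights \eqref{weights}, and put $\ell_p=\col(I_p:F)$. Let $\Sigma$ be the set of ordinary cusps $p\notin F$ at which $r_p$ equals the size $k$ of the inertia class. For $p\in\Sigma$ we have $\omega_p=6=3\ell_p$.

There is a constant $c<3$, depending only on $G$, such that for $p\notin\Sigma$
$$\omega_p\le c\,\ell_p+2(F\cdot C)_p,\qquad\nu_p(C)\le4\ell_p+2(F\cdot C)_p .$$
For $p\in F$ this follows from Corollary \ref{loc3}, and it is obvious at the nodes excluded there. For $p\notin F$ we have $\ell_p=\tau_p\ge\nu_p/4$. Then $\omega_p\le5/2$ at a node, and $\omega_p=6(1-1/r_p)/(1-1/k)$ with $r_p<k$ at a cusp. At any other point $\nu_p\ge8$, so $\omega_p\le\nu_p\le\frac83\tau_p$.

Now $\sum\omega_p\ge C^2=\la d^2+o(d^2)$, while $\sum\ell_p=\la d^2/3+o(d^2)$ and $F\cdot C=o(d^2)$. It follows that $\sum_{p\notin\Sigma}\ell_p=o(d^2)$, and hence
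\begin{equation}\label{cusps}
|\Sigma|=\frac{\la d^2}6+o(d^2),\qquad\sum_{p\notin\Sigma}\nu_p(C)=o(d^2).
\end{equation}

The irreducible components $C_i$ of $C$ meet each other only outside $\Sigma$. So $C^2=\sum C_i^2+o(d^2)\le\la\sum(\deg C_i)^2+o(d^2)$, and one component has degree $d-o(d)$. By adjunction, the union of the others has $o(d^2)$ singular points. From now on $C\approx dL$ denotes this one component, $f$ is its equation, and $\Sigma\subset C$.

We shall several times discard $o(d^2)$ points from $\Sigma$, which preserves \eqref{cusps}. A finite scheme of length $o(d^2)$ lies on a divisor $\approx0$, by counting sections. Such a divisor does not contain $C$, so it passes through only $o(d^2)$ points of $\Sigma$. We always discard those.

\smallskip\noindent\textbf{2.} \emph{The equation of $C$.}
At $p\in\Sigma$ the curve is $y^2=x^3$, and $I_p=(y,x^2)$ contains $A$ and $Q$. Thus $(A\cdot Q)_p\ge2$, with equality only if $(A,Q)=I_p$. Also $(A\cdot C)_p\ge3$, with equality only if $A$ is smooth at $p$. The curve $A$ does not contain $C$, for degree reasons. Since
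$$A\cdot Q=2|\Sigma|+o(d^2),\qquad A\cdot C=3|\Sigma|+o(d^2),$$
we may assume that both equalities hold on all of $\Sigma$.

The part of the scheme $A\cap Q$ outside $\Sigma$ lies on a divisor $u\approx0$. So $uf\in(A,Q)$ locally everywhere. The class $u+C-A-Q\approx-dL/6$ is anti-ample, and its $H^1$ vanishes by Kodaira's theorem. The Koszul complex gives
$$uf=AA_1+Qb,\qquad b\approx\tfrac13dL .$$
On $A$, the section $b$ has order $3-2=1$ at each $p\in\Sigma$. So $A$ and $b$ are local coordinates there.

Let $E$ be the common part of the divisors $A$ and $b$, of degree $\epsilon d$ with $\epsilon\le1/3+o(1)$. It misses $\Sigma$. By the index theorem,
$$|\Sigma|\le(A-E)\cdot(b-E)\le\la d^2\big(\tfrac16-\tfrac56\epsilon+\epsilon^2+o(1)\big).$$
Hence $\epsilon=o(1)$. Removing $E$, we get coprime sections $a\approx dL/2$ and $b\approx dL/3$ which are local coordinates at the points of $\Sigma$, with $a\cdot b=|\Sigma|+o(d^2)$.

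At $p\in\Sigma$ the tangent cone of $C$ is $a^2=0$, so $f$ belongs to the ideal $\mathfrak a=(a^2,ab^2,b^3)$. Outside $\Sigma$ this ideal has colength $o(d^2)$. Hence $u_0f$ is a section of $\mathfrak a(u_0+C)$ for some $u_0\approx0$. Twist the resolution
\begin{multline*}
0\to\Oh(-2a-2b)\oplus\Oh(-a-3b)\\
\to\Oh(-2a)\oplus\Oh(-a-2b)\oplus\Oh(-3b)\to\mathfrak a\to0
\end{multline*}
by $u_0+C$. The two summands on the left become anti-ample, so they have no $H^1$. The summand $\Oh(-a-2b)$ also becomes anti-ample, so it has no sections. Therefore
\begin{equation}\label{toric}
u_0f=u_1a^2-u_2b^3,\qquad u_0,u_1,u_2\approx0 .
\end{equation}
At $p\in\Sigma$ we have $u_0(p)\ne0$, and $f$ has an ordinary cusp. So $u_1$ and $u_2$ do not vanish at $p$. Put $\mu=u_1a^2/(u_2b^3)$.

\smallskip\noindent\textbf{3.} \emph{The cover is a pull-back by $\mu$.}
Near $p\in\Sigma$ there are coordinates in which $\mu=y^2/x^3$ and $B=\{y^2=x^3\}$. Since $r_p=k$, the stabilizer of a point over $p$ contains the whole inertia class, so it equals $G$. As $G$ has trivial centre, the local monodromy factors through the quotient $\ZZ/2*\ZZ/3$ induced by $\mu$. Thus, near $p$, the cover is the pull-back by $\mu$ of a $G$-cover $\Gamma_p$ of type $(2,3)$. There are at most $|G|^2$ of these. So one of them, say $\Gamma$, occurs on a subset $\Sigma'\subset\Sigma$ with $|\Sigma'|\ge|\Sigma|/|G|^2$.

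Let $X'\to S$ be the pull-back of $\Gamma$ by $\mu$. It is irreducible, because of its local monodromy on $\Sigma'$. By \eqref{toric} and Abhyankar's lemma, it is unramified outside $B^+=B\cup\{u_0u_1u_2=0\}$. Let $\rho,\rho'\colon\pi_1(S\setminus B^+)\to G$ be the monodromies of $X$ and $X'$. If $(\rho,\rho')$ is not surjective onto $G\times G$, then by Goursat's lemma $\rho$ and $\rho'$ differ by an automorphism of $G$, and we are done.

Otherwise we have a $(G\times G)$-cover. The inertia class of $C$ has $k^2$ elements. At the points of $\Sigma'$ the local group is conjugate to the diagonal, so $r_p=k$. Proposition \ref{nori}, applied to $C\subset B^+$, gives
$$C^2\le\sum_p\nu_p^+(C)-\frac{6|\Sigma'|}{k+1},$$
where $\nu^+$ refers to the resolution of $B^+$. A centre of this resolution which lies on $C$, and is not needed to resolve $C$ itself, has multiplicity one on $C$ and lies on $B^+-C$. So, by \eqref{cusps},
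$$\sum_p\nu_p^+(C)\le\sum_p\nu_p(C)+C\cdot(B^+-C)=C^2+o(d^2).$$
Hence $|\Sigma'|=o(d^2)$, which is impossible for large $d$.
\end{proof}

To pass to higher dimension we replace $L$ by a multiple, which does not affect the statement of Theorem \ref{B} below. By the theorems of Grothendieck--Lefschetz and Noether--Lefschetz \cite{RS}, we may then assume that $\Pic(Y)\cong\Pic(S)$ for a very general surface section $S$.

\begin{lemma}\label{lift}
Let $X\to Y$ be a $G$-cover, and let $S$ be a very general surface section. If $X_S$ is a pull-back of a cover $\Gamma$ of type $(2,3)$, then so is $X$.
\end{lemma}

\begin{proof}
Let $U\subset Y$ be the complement of the branch divisor. Let $X^0$ and $X^0_S$ be the inverse images of $U$ and $U\cap S$, and choose smooth compactifications $\bar X$ and $\bar X_S$.

Suppose that $\Gamma$ has positive genus, and embed it in its Jacobian $J$. The map $H_1(X_S^0,\ZZ)\to H_1(X^0,\ZZ)$ is an isomorphism of mixed Hodge structures. Their torsion-free quotients of weight $-1$ are the lattices of the Albanese varieties, so $\Alb(\bar X_S)\cong\Alb(\bar X)$. Thus $\bar X_S\to\Gamma\subset J$ is the restriction of a unique morphism $h\colon\bar X\to J$.

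Up to translation there are countably many morphisms $\bar X\to J$. If one of them has image of dimension at least two, then so does its restriction to a general $X_S$. As $S$ is very general, $h(\bar X)$ is a curve, hence equals $\Gamma$. By uniqueness $h$ is equivariant.

Suppose now that $\Gamma=\PP^1$. Equivariant rational maps $X\dashrightarrow\Gamma$ are automatically dominant, and they correspond to rational sections of the $\PP^1$-bundle $(X^0\times\Gamma)/G\to U$. Let $\xi\in H^2(U,\ZZ/2)$ be the obstruction to lifting the structure group to $SL_2$. A rational section exists if and only if the Brauer class vanishes, that is, if and only if $\xi$ comes from $\Pic(U)$. This is the case on $U\cap S$. Since $H^2(U,\ZZ/2)\to H^2(U\cap S,\ZZ/2)$ is injective and $\Pic(U)\to\Pic(U\cap S)$ is surjective, it is also the case on $U$.
\end{proof}

\begin{theo}[Structure of large families]\label{B}
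Let $G$ be a non-abelian simple group, and let $(Y,L)$ have dimension $n\ge2$. There are $\varepsilon>0$ and $d_0$ with the following property. Let $d\ge d_0$, and let $\sB\subset\sB_G(d)$ be an irreducible constructible subset with
$$\dim\sB\ge(2^{-n}+3^{-n}-\varepsilon)N(d).$$
Then every $G$-cover whose branch divisor is a general member of $\sB$ is the pull-back of a $G$-cover of $\PP^1$ of type $(2,3)$.

In particular, $\gamma(G)=2^{-n}+3^{-n}$ if and only if $G$ is $(2,3)$-generated.
\end{theo}

\begin{proof}
Suppose not. Then there is a sequence of families with $d\to\infty$ and $\dim\sB\ge(2^{-n}+3^{-n}-o(1))N(d)$, each having a dense set of members which carry a cover that is not such a pull-back. By Theorem \ref{A} their degrees are $d-o(d)$, so we may assume that they equal $d$. In each family choose such a member, general in the sense of Lemma \ref{cut}, and such a cover $X$. Then choose one surface section $S$ which is very general for the whole sequence.

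Lemma \ref{cut} gives
$$\sum_{j\ge0}\binom{j+n-3}{j}\delta(d-j)\le o(d^n).$$
We know that $\delta\ge-O(d)$ and $|\delta(t)-\delta(t-1)|=O(d)$. If $\delta(d)\ge cd^2$ along a subsequence, with $c>0$, then $\delta\ge cd^2/2$ on an interval of length proportional to $d$, and the sum would be too large. Hence $\delta(d)=o(d^2)$. Proposition \ref{surf} and Lemma \ref{lift} now contradict the choice of the covers $X$.
\end{proof}

\section{Examples and applications}

\subsection{Covers of projective spaces}
For $m\ge3$ odd and $2m\mid d$, let $\sT_m(d)$ be the closure of the family of hypersurfaces $a^2=b^m$ of degree $d$ in $\PP^n$.

\begin{theo}\label{C}
Let $n\ge2$, and let $\sB$ be an irreducible constructible family of reduced hypersurfaces of degree $d$ in $\PP^n$. Suppose that its general member $B$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $B$ is the branch divisor of a Galois cover whose inertia classes all have at least three elements. In this case put $m=3$.
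\item[(b)] $B$ is the branch divisor of a $D_m$-cover, $m\ge3$ odd, whose inertia classes consist of reflections.
\item[(c)] $B$ is irreducible and $\pi_1(\PP^n\setminus B)$ is non-abelian. In this case put $m=3$.
\end{itemize}
Then
$$\dim\sB\le\binom{\lceil d/2\rceil+n}{n}+\binom{\lceil d/m\rceil+n}{n}-1 .$$
If $m\ge5$ or $d>12$, equality holds if and only if $2m\mid d$ and $\sB$ is dense in $\sT_m(d)$.
\end{theo}

\begin{proof}
A general plane section of $B$ is $(1-1/m)$-admissible by Proposition \ref{list}. The inequality follows from Lemma \ref{cut} and Proposition \ref{plane}. By Lemma \ref{lower} it is an equality for $\sT_m(d)$.

Conversely, equality forces $\varphi(d)=\Psi(d)$. So $d=2ml$, and the plane section is a curve $a^2=b^m$ as in Proposition \ref{plane}. By \cite[Section 6]{CP}, the equations \eqref{simple} define a smooth $D_m$-cover $X_2$ of the plane branched along this curve, and the direct image of $\Oh_{X_2}$ is a sum of line bundles. Thus $H^1(\Oh_{X_2}(j))=0$ for all $j$.

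By the Lefschetz theorem, $X_2$ extends to a $D_m$-cover $X_n$ of $\PP^n$ branched along $B$. There are finitely many such covers, so we may assume that $X_2\subset X_3\subset\dots\subset X_n$ lie over a general flag of linear subspaces, and are normal. If $H^1(\Oh_{X_{i-1}}(j))=0$ for all $j$, then all the maps $H^1(\Oh_{X_i}(j-1))\to H^1(\Oh_{X_i}(j))$ are surjective. These groups vanish for $j\ll0$ by the lemma of Enriques--Severi--Zariski, hence for all $j$. By induction, $H^0(\Oh_{X_n}(l))\to H^0(\Oh_{X_2}(l))$ is surjective.

Lift the section $u$ of \eqref{simple} to an eigenvector $\tilde u$ of the rotations. Let $\tilde v$ be its image under the reflection exchanging $u$ and $v$. Then $\tilde b=\tilde u\tilde v$ and $\tilde a=(\tilde u^m+\tilde v^m)/2$ are invariant, so they are forms on $\PP^n$. The section $\tilde u^m-\tilde v^m$ changes sign under every reflection, so it vanishes over $B$. Therefore the non-zero form $\tilde a^2-\tilde b^m=(\tilde u^m-\tilde v^m)^2/4$, of degree $d$, is an equation of $B$.
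\end{proof}

For general $B\in\sT_m(2ml)$, the group $\pi_1(\PP^n\setminus B)$ is $\langle x,y,z\mid x^2=y^m=z,\ z^l=1\rangle$, by results of Oka \cite{Oka} and Shimada \cite[Proposition 1]{Shi}. The function $a^2/b^m$ maps it onto $\ZZ/2*\ZZ/m$. The latter group is centreless and Hopfian, so the kernel is $\langle z\rangle$. Hence every cover with centreless group branched along $B$ is a pull-back by $a^2/b^m$. This gives the equations of the maximal families.

\begin{cor}
Let $G\ne1$ have no non-trivial conjugacy class with fewer than three elements. Let $Y=\PP^n$, and let $d>12$ be divisible by $6$. Then
$$M_G(d)\le\binom{d/2+n}{n}+\binom{d/3+n}{n}-1,$$
with equality if and only if $G$ is $(2,3)$-generated. In that case, the general member of every family of maximal dimension is the pull-back by $a^2/b^3$ of a cover of type $(2,3)$.\qed
\end{cor}

All surjections $\ZZ/2*\ZZ/m\to D_m$ have the same kernel. So we also obtain a characterization of the covers of Catanese and Perroni.

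\begin{cor}
Let $m\ge3$ be odd and $2m\mid d$, with $d>12$ if $m=3$. Among all $D_m$-covers of $\PP^n$ with reflection inertia and branch divisor of degree $d$, the simple dihedral covers form the unique family of maximal dimension, up to automorphisms of $D_m$.\qed
\end{cor}

\subsection{An application to fundamental groups}
Case (c) of Theorem \ref{C} makes no assumption on the singularities, and it does not require the fundamental group to have a non-abelian finite quotient. For plane curves it shows that Zariski's construction is the largest source of non-abelian groups.

\begin{cor}
The irreducible plane curves of degree $d$ whose complement has non-abelian fundamental group depend on at most $\frac{13}{72}d^2+O(d)$ parameters. For $d=6l$ their locus has dimension exactly
$$\frac{13l^2+15l}{2}+1 .$$
For $l\ge3$ it has a single component of this dimension, whose general member is $a^2=b^3$.\qed
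\end{cor}

\end{document}
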